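\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RZ}{\mathbb{R}\mathcal{Z}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\id}{id}

\title[Symplectic small covers]{Symplectic small covers over indecomposable polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A small cover is a closed $n$-manifold with a locally standard action of
$(\Z_2)^n$ whose orbit space is a simple polytope. The known symplectic
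small covers of dimension at least four lie over products of polytopes.
We show that a product decomposition is not necessary in any even
dimension $n\ge 4$. In fact, the number of indecomposable simple
$n$-polytopes with at most $f$ facets which carry a symplectic small cover
is $2^{\Theta(f\log f)}$, as is the number of all simple $n$-polytopes
with at most $f$ facets. The manifolds we construct are aspherical, and
none of their finite covers is homotopy equivalent to a product or to a
K\"ahler manifold. Finally, we prove that every finite flag complex is a
full subcomplex of the nerve of an indecomposable polytope which carries a
symplectic small cover.
\end{abstract}

\maketitle

\section{Introduction}

Small covers were introduced by Davis and Januszkiewicz \cite{DJ} as
topological counterparts of real toric varieties. A small cover over a
simple $n$-polytope $P$ is a closed manifold assembled from $2^n$ copies
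of $P$, and much of its topology can be read off from the way the facets
of $P$ meet. For instance, its fundamental group has finite index in the
right-angled Coxeter group of $P$, and it is aspherical exactly when $P$
is flag \cite{DJS}. Unlike a complex projective toric manifold, a small
cover comes with no symplectic form. The reflections in the facets reverse
orientation, so a symplectic form can never be invariant under the action.
It is therefore a delicate problem to decide which polytopes carry a
symplectic small cover.

Ishida \cite{Is} determined the symplectic small covers over cubes and
showed that they are K\"ahler. Choi \cite{Ch1,Ch2} studied symplectic and
projective small covers over products of polygons. In dimension four he
proved that flagness is necessary, and he used a $3$-manifold fibering
over the circle to construct an example over the product of an interval
and an indecomposable $3$-polytope \cite[Section 7]{Ch1}. In dimension at
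least four, all of these polytopes are products, and we know of no earlier
example of another kind. For K\"ahler structures there is a reason for
this. By a theorem of Py \cite{Py}, the infinite irreducible factors of a
Coxeter group commensurable with a K\"ahler group are affine or virtually
surface groups. These results leave open whether a symplectic form also
forces the polytope to split.

We answer this question in the negative in every even dimension $n\ge4$,
beginning with a $4$-polytope with $14$ facets. Indecomposable examples
turn out to be abundant. The logarithm of the number of those with at most
$f$ facets has order $f\log f$, which is the largest order possible (see
Theorem~\ref{main}). For comparison, there are only exponentially many
products of polytopes of dimension at most three. We also show that, if
the dimension is allowed to grow, any flag complex can be prescribed as a
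full subcomplex of the nerve (see Theorem~\ref{universal}). So no pattern
of meeting and disjoint facets obstructs symplectic forms in all
dimensions.

The examples are obtained from products of polygons by repeatedly
truncating faces of codimension two, an operation studied in \cite{BV}.
Two such truncations change the small cover by a symplectic sum in the
sense of Gompf \cite{Go} and McCarthy--Wolfson \cite{MW}, provided that
the submanifold over the face is symplectic. We arrange this by a version
of Gompf's device for turning Lagrangian tori into symplectic ones. The
difficulty lies in iterating the sum, because the submanifolds needed
later may cross the ones used earlier. We handle it by carrying along a
family of Poisson commuting $1$-forms.

The paper is arranged as follows. Section 2 fixes a smooth model for the
small cover of a colored polytope. In Section 3 we describe the double
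truncation and write down a symplectic form on the resulting small cover.
The families of $1$-forms are introduced in Section 4. We construct and
count the indecomposable examples in Section 5, and realize all flag
complexes in Section 6.

\section{Colored polytopes}

Let
\[
P=\{x\in\R^n\mid \ell_v(x)\ge 0\text{ for all }v\in V\}
\]
be a simple $n$-polytope, where the $\ell_v$ are affine functions and
$F_v=P\cap\{\ell_v=0\}$, $v\in V$, are the facets. The \emph{nerve} $K(P)$
is the simplicial complex formed by the subsets of $V$ whose facets have a
common point. Distinct $v,w\in V$ are \emph{adjacent} if $F_v$ meets
$F_w$. A simplicial complex is \emph{flag} if every set of pairwise
adjacent vertices spans a simplex, and $P$ is flag if $K(P)$ is.

We call $P$ \emph{indecomposable} if it is not combinatorially equivalent
to a product of two polytopes of positive dimension. Let $G(P)$ be the
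graph on $V$ whose edges are the non-adjacent pairs. In a product, facets
coming from different factors always meet. Hence $P$ is indecomposable
whenever $G(P)$ is connected. This is the case for a polygon with at least
five sides.

A \emph{coloring} of $P$ is a map $\gamma\colon V\to\{1,\dots,n\}$ taking
different values at adjacent elements. For a colored polytope we put
$\rho_i=\prod_{\gamma(v)=i}\ell_v$ and
\begin{equation}\label{model}
M(P)=\{(x,y)\in P\times\R^n\mid y_i^2=\rho_i(x)\text{ for }i=1,\dots,n\}.
\end{equation}
Let $M_v\subset M(P)$ be the preimage of $F_v$. If $\gamma(v)=i$, then the
product $\rho_i/\ell_v$ of the remaining factors of $\rho_i$ is positive
near $F_v$. So the function
\[
p_v=y_i/\sqrt{\rho_i/\ell_v}
\]
is defined near $M_v$, and $p_v^2=\ell_v$. At a point over the relative
interior of $F_{v_1}\cap\dots\cap F_{v_k}$, the functions
$p_{v_1},\dots,p_{v_k}$ and $n-k$ suitable affine functions of $x$ form a
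chart. Thus $M(P)$ is a closed smooth manifold. It is a regular level set
in an open subset of $\R^{2n}$, so it is orientable.

The group $(\Z_2)^n$ acts on $M(P)$ by changing the signs of the $y_i$.
The charts above show that the action is locally standard, and its orbit
space is $P$. So $M(P)$ is a small cover over $P$. In \cite{DJ} it is
called a pullback from the linear model.

\begin{remark}\label{lift}
A point of $M(P)$ is a point $x\in P$ together with a sign for each color
$i$ such that $\rho_i(x)\ne0$. Consequently, a diffeomorphism between
relatively open subsets of two colored polytopes which respects the facets
and their colors lifts to the preimages. The lift is a diffeomorphism,
since two defining functions of a facet differ by a positive smooth
factor. We also have $M(P\times Q)=M(P)\times M(Q)$ when $P$ and $Q$ are
given disjoint sets of colors.
\end{remark}

The right-angled Coxeter group $W(P)$ has a generator of order two for
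each $v\in V$, and the generators of adjacent elements commute. It is
irreducible exactly when $G(P)$ is connected. The group $\pi_1(M(P))$ is a
subgroup of index $2^n$ in $W(P)$, and $M(P)$ is aspherical if $P$ is
flag, see \cite{DJ,DJS}.

\section{Double truncation}

In this section $P$ is a colored simple polytope of dimension $n=2m\ge4$
and $v,v'\in V$ are adjacent. The face $F=F_v\cap F_{v'}$ is colored by
the $n-2$ colors other than $\gamma(v)$ and $\gamma(v')$. We write
\[
N=M_v\cap M_{v'}\cong M(F),
\]
which is a closed connected manifold of dimension $n-2$. For $\ep>0$ let
\[
\Delta=\{(s,s')\in\R^2\mid s\ge0,\ s'\ge0,\ s+s'<\ep\}.
\]

\begin{lemma}\label{collar}
For every sufficiently small $\ep$ there is a face preserving
diffeomorphism
\[
\Phi\colon\Delta\times F\to P\cap\{\ell_v+\ell_{v'}<\ep\}
\]
such that $\Phi(0,0,x)=x$, $\ell_v\circ\Phi=s$ and
$\ell_{v'}\circ\Phi=s'$. Its image misses the facets disjoint from $F$.
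For every $w\ne v,v'$ we have $\ell_w(\Phi(s,s',x))=\ell_w(x)$ when $x$ is
near $F\cap F_w$.
\end{lemma}

\begin{proof}
Let $x\in F$. Since $P$ is simple, there are constant vector fields
$\xi,\xi'$ dual to $d\ell_v,d\ell_{v'}$ and annihilated by $d\ell_w$ for
all other facets $F_w$ through $x$. We use them on a ball around $x$ whose
closure misses the remaining facets. A finite partition of unity gives
vector fields $\xi,\xi'$ near $F$ which are dual to $d\ell_v,d\ell_{v'}$
and satisfy $d\ell_w(\xi)=d\ell_w(\xi')=0$ near $F\cap F_w$ for every
$w\ne v,v'$. Let $\Phi(s,s',x)$ be the image of $x$ under the time one
flow of $s\xi+s'\xi'$. For small $\ep$ this map has the stated properties
by compactness of $F$, and flowing backwards gives its inverse.
\end{proof}

We choose $\delta$ with $0<3\delta<\ep/2$ and introduce two affine
functions
\[
\ell_u=2\ell_v+\ell_{v'}-3\delta,\qquad
\ell_{u'}=\ell_v+2\ell_{v'}-3\delta .
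\]

\begin{definition}
The \emph{double truncation} of $P$ at $(v,v')$ is the polytope
$P'=P\cap\{\ell_u\ge0,\ \ell_{u'}\ge0\}$, with $\gamma(u)=\gamma(v')$ and
$\gamma(u')=\gamma(v)$.
\end{definition}

Both new functions are positive where $\ell_v+\ell_{v'}>3\delta$. Hence
$P'$ is obtained from $P$ by replacing $\Delta\times F$ with
$\Delta'\times F$, where $\Delta'\subset\Delta$ has the three corners
$(0,3\delta)$, $(\delta,\delta)$, $(3\delta,0)$ and four sides labelled
$v,u,u',v'$ in this order. In particular $P'$ is a colored simple
polytope, and its combinatorial type does not depend on $\ep$ or $\delta$.

\begin{lemma}\label{comb}
Suppose that $P$ is flag. Then $P'$ is flag and the following hold.
\begin{enumerate}
\item The elements $v$ and $v'$ are not adjacent in $P'$. Adjacency of
every other pair in $V$ is unchanged.
\item An element $w\in V\setminus\{v,v'\}$ is adjacent to $u$ if and only
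if it is adjacent to both $v$ and $v'$.
\item The graph $G(P')$ contains $G(P)$, and $v,v',u,u'$ lie in one
component of it.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $K(P')$ arises from $K(P)$ by the stellar subdivision of the
edge $vv'$, with new vertex $u$, followed by that of $uv'$, with new
vertex $u'$. After the first subdivision, a set of pairwise adjacent
vertices contains at most one of $v,v'$. If it contains $u$, then its
members other than $u,v,v'$ are adjacent to both $v$ and $v'$, so they
span a simplex of $K(P)$ together with $v$ and $v'$. It follows that the
set spans a simplex after the subdivision. The same is clear if it does
not contain $u$. Thus subdividing an edge preserves flagness, and $P'$ is
flag. Statements (1) and (2) follow from the same description. Statement
(3) follows from (1), because $uv'$, $v'v$ and $vu'$ are edges of $G(P')$.
\end{proof}

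By Remark~\ref{lift}, the part of $M(P)$ over $\Delta\times F$ is
$D\times N$, where $D=\{z\in\R^2\mid |z|^2<\ep\}$ and $z=(p_v,p_{v'})$.
Likewise, the part of $M(P')$ over $\Delta'\times F$ is $S\times N$, where
$S$ is the orientable surface lying over $\Delta'$. We regard $r=s+s'$ as
a proper function $S\to[0,\ep)$. The subset $\{r>3\delta\}$ of $S$ is
identified with the annulus $\{|z|^2>3\delta\}$ in $D$. The open set
\[
S_0=\{r<\ep/2\}\subset S
\]
contains the circles $C$ and $C'$ over the sides $u$ and $u'$. They meet
transversally at the single point over $(\delta,\delta)$. The hypersurface
of $M(P')$ over $F_u$ is $C\times N$, and $p_u$ is a function of the first
factor.

Take a smooth non-decreasing function $\kappa$ with $\kappa=0$ on
$[0,\ep/2]$ and $\kappa=1$ on $[3\ep/4,\ep)$. Define $c_0\colon S\to D$ to
be $0$ on $S_0$ and $\kappa(|z|^2)z$ on the annulus. Then $c_0\times\id_N$
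extends by the identity to a smooth map
\[
c\colon M(P')\to M(P).
\]
For $w\in V\setminus\{v,v'\}$, Lemma~\ref{collar} shows that $c$ takes the
hypersurface over $F_w$ into $M_w$, and that
\begin{equation}\label{pullp}
c^*p_w=p_w\quad\text{near this hypersurface.}
\end{equation}

For a $1$-form $\alpha$ on an open subset of a symplectic manifold
$(M,\omega)$, we denote by $X_\alpha$ the vector field with
$\omega(X_\alpha,\cdot)=\alpha$. The existence of a symplectic form in the
next proposition is a case of the symplectic sum \cite{Go,MW}. We need an
explicit form. As in \cite{Th} and \cite[Section 3.4.4]{Gr}, we get one by
adding a correction term to a degenerate pullback.

\begin{proposition}\label{sum}
Let $\omega$ be a symplectic form on $M(P)$ for which $N$ is a symplectic
submanifold. If $\ep$ is sufficiently small, then there is a compactly
supported $2$-form $\sigma$ on $S$ such that
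\[
\omega'=c^*\omega+\sigma
\]
is a symplectic form on $M(P')$. Here $\sigma$ is pulled back to
$S\times N$ and extended by zero. Moreover the following hold.
\begin{enumerate}
\item On $S_0\times N$, the form $\omega'$ is the product form
$\sigma+\omega|_N$.
\item Let $\alpha$ be a $1$-form on an open set $O\subset M(P)$ such that
$dp_v(X_\alpha)=dp_{v'}(X_\alpha)=0$ on $O\cap(D\times N)$. Then the vector
field $X_{c^*\alpha}$ for $\omega'$ satisfies
$dc(X_{c^*\alpha})=X_\alpha\circ c$, and on $S\times N$ it is tangent to
the factor $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
For small $\ep$, the restriction $\omega_z$ of $\omega$ to $\{z\}\times N$
is symplectic for every $z\in D$. These forms define the same orientation
of $N$. We orient $D$ so that $\omega^m$ is positive on $D\times N$, and
orient $S$ compatibly with the annulus in $D$. The Jacobian of $c_0$ is
zero on $S_0$ and equals $\kappa\,(\kappa+2|z|^2\kappa')\ge0$ on the
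annulus. Choose a compactly supported $2$-form $\sigma\ge0$ on $S$ which
is positive on $\{r\le3\ep/4\}$.

The form $\omega'$ is closed and agrees with $\omega$ outside $S\times N$.
Since $\sigma^2=0$, at a point of $\{q\}\times N\subset S\times N$ we have
\[
(\omega')^m=c^*(\omega^m)+m\,\sigma\wedge(\omega_{c_0(q)})^{m-1}.
\]
Both terms are non-negative. The first is positive if $r(q)\ge3\ep/4$, and
the second is positive if $r(q)\le3\ep/4$. So $\omega'$ is symplectic.
Statement (1) holds because $c_0=0$ on $S_0$.

In (2), the assumption says that $X_\alpha$ is tangent to the slices
$\{z\}\times N$. Define a vector field $X'$ on $c^{-1}(O)$ by
$X'(q,x)=(0,X_\alpha(c_0(q),x))$ on $S\times N$ and by $X'=X_\alpha$
elsewhere. Then $dc(X')=X_\alpha\circ c$ and $\sigma(X',\cdot)=0$. Hence
$\omega'(X',\cdot)=c^*\alpha$, that is, $X'=X_{c^*\alpha}$.
\end{proof}

\section{Marked facets}

We say that two $1$-forms $\alpha,\beta$ on open subsets of a symplectic
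manifold \emph{commute} if $\beta(X_\alpha)=0$ on their common domain. The
relation is symmetric, because
$\beta(X_\alpha)=\omega(X_\beta,X_\alpha)=-\alpha(X_\beta)$.

\begin{definition}\label{marked}
Let $P$ be a colored simple polytope. A subset $H\subset V$ is a
\emph{marking} of $P$ if there are a symplectic form on $M(P)$ and, for
each $v\in H$, a closed $1$-form $a_v$ on $M(P)$ and an open neighborhood
$O_v$ of $M_v$ on which $p_v$ is defined, such that
\begin{enumerate}
\item[(a)] $dp_v(X_{a_v})$ is nowhere zero on $M_v$ for $v\in H$;
\item[(b)] for distinct $v,w\in H$, each of $a_v$ and $dp_v|_{O_v}$
commutes with each of $a_w$ and $dp_w|_{O_w}$.
\end{enumerate}
\end{definition}

In particular, $M(P)$ is symplectic if $P$ has a marking. The forms $a_v$
will come from the following observation.

\begin{lemma}\label{handle}
Let $C,C'$ be embedded circles in a surface with an area form, meeting
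transversally at exactly one point. Let $p$ be a function near $C$ which
has $C$ as a regular level set. Then every neighborhood of $C\cup C'$
contains the support of a compactly supported closed $1$-form $a$ such
that $dp(X_a)$ is nowhere zero on $C$.
\end{lemma}

\begin{proof}
Let $a_0$ be a Thom form of $C'$ supported close to $C'$. Its integral
over $C$ is $\pm1$, so there is a function $g$ on $C$ for which
$a_0|_C+dg$ has no zero. Extend $g$ to a function supported close to $C$
and put $a=a_0+dg$. Then $dp\wedge a\ne0$ along $C$. On a surface this is
equivalent to $dp(X_a)\ne0$.
\end{proof}

\begin{example}\label{polygons}
Let $Q$ be a polygon with sides $v_1,\dots,v_{2k}$ in cyclic order,
colored alternately. The circles $M_{v_j}$ and $M_{v_{j+1}}$ in the
surface $M(Q)$ meet transversally at one point. Take any set of sides
whose indices are at cyclic distance at least three from each other. The
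corresponding sets $M_{v_j}\cup M_{v_{j+1}}$ have pairwise disjoint
neighborhoods. Applying Lemma~\ref{handle} in these neighborhoods, we see
that the chosen sides form a marking. For instance, two opposite sides of
a hexagon form a marking.

For a product of such polygons, the union of the markings of the factors
is a marking. Indeed, $1$-forms pulled back from different factors commute
for the product symplectic form.
\end{example}

The next proposition is the inductive step of our construction.

\begin{proposition}\label{merge}
Let $H$ be a marking of a colored simple polytope $P$ of dimension at
least four, and let $v,v'\in H$ be adjacent. If $P'$ is a sufficiently
small double truncation of $P$ at $(v,v')$, then
\[
H'=(H\setminus\{v,v'\})\cup\{u\}
\]
is a marking of $P'$.
\end{proposition}

\begin{proof}
Let $\omega$, $a_w$ and $O_w$ be as in Definition~\ref{marked}. We
abbreviate $a_v,a_{v'},p_v,p_{v'}$ to $a,a',p,p'$, and put $X=X_a$,
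$X'=X_{a'}$ and $Y=X_{dp}$, all taken with respect to $\omega$. Let
$\mathcal A$ be the collection of the forms $a_w$ and $dp_w|_{O_w}$ with
$w\in H\setminus\{v,v'\}$.

\emph{Step 1.} We first make $N$ symplectic. Consider the closed form
\[
\omega_1=\omega+a\wedge a'.
\]
If $\omega_1(Z,\cdot)=0$, then $Z=a'(Z)X-a(Z)X'$. Both $a$ and $a'$ vanish
on $X$ and $X'$ by (b). Hence $a(Z)=a'(Z)=0$ and $Z=0$. So $\omega_1$ is
symplectic.

For $\alpha\in\mathcal A$ we have $a(X_\alpha)=a'(X_\alpha)=0$, so the
vector field $X_\alpha$ is the same for $\omega_1$ as for $\omega$.
Therefore (a) and (b) still hold for $H\setminus\{v,v'\}$ with respect to
$\omega_1$, and
\begin{equation}\label{tangent}
dp(X_\alpha)=dp'(X_\alpha)=0\qquad(\alpha\in\mathcal A)
\end{equation}
at the points of $O_v\cap O_{v'}$ where $\alpha$ is defined.

On $O_v$ we have $\omega_1(Y,\cdot)=dp+a(Y)a'$ and
$\omega_1(X',\cdot)=a'$. So the vector field of $dp$ for $\omega_1$ is
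$Y_1=Y-a(Y)X'$. Since $dp'(Y)=0$ and $a(Y)=-dp(X)$, we obtain
\[
dp'(Y_1)=dp(X)\,dp'(X')\quad\text{on }O_v\cap O_{v'}.
\]
By (a), this is nowhere zero on $N=\{p=p'=0\}$. Thus the Poisson bracket
of $p$ and $p'$ for $\omega_1$ does not vanish on $N$, which means that
$N$ is a symplectic submanifold of $(M(P),\omega_1)$.

\emph{Step 2.} We apply Proposition~\ref{sum} to $\omega_1$, taking $\ep$
so small that $D\times N\subset O_v\cap O_{v'}$. This gives a symplectic
form $\omega'$ on $M(P')$. For $w\in H\setminus\{v,v'\}$ we use the closed
form $c^*a_w$, and a neighborhood of the hypersurface over $F_w$ which
lies in $c^{-1}(O_w)$ and on which \eqref{pullp} holds. By \eqref{tangent}
and Proposition~\ref{sum}(2),
\[
(c^*\beta)(X_{c^*\alpha})=c^*\bigl(\beta(X_\alpha)\bigr)
\qquad(\alpha,\beta\in\mathcal A).
\]
Hence (a) and (b) hold for $H\setminus\{v,v'\}$ in $(M(P'),\omega')$.

\emph{Step 3.} It remains to treat $u$. Apply Lemma~\ref{handle} to the
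circles $C,C'$ in $(S_0,\sigma)$ and the function $p_u$. Let $a_u$ be the
pullback of the resulting form to $S_0\times N$, extended by zero, and
take $O_u\subset S_0\times N$. Condition (a) for $u$ follows from
Proposition~\ref{sum}(1). The forms $a_u$ and $dp_u$ are pulled back from
$S$, while $X_{c^*\alpha}$ is tangent to the factor $N$ for every
$\alpha\in\mathcal A$. So both forms commute with all $c^*\alpha$. This is
(b) for the pairs containing $u$, and the proof is complete.
\end{proof}

We refer to the passage from $(P,H)$ to $(P',H')$ as \emph{merging $v$ and
$v'$ into $u$}.

\section{Indecomposable polytopes}

Let $\mathcal S_n$ be the set of combinatorial types of flag simple
$n$-polytopes $P$ such that $G(P)$ is connected and $M(P)$ is symplectic
for some coloring. Every member of $\mathcal S_n$ is indecomposable and
carries a symplectic small cover.

\begin{theorem}\label{main}
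Let $n\ge4$ be even.
\begin{enumerate}
\item For every even $f\ge4n-2$, some member of $\mathcal S_n$ has exactly
$f$ facets.
\item The number $s_n(f)$ of members of $\mathcal S_n$ with at most $f$
facets satisfies
\[
\Bigl(\frac1{10}-o(1)\Bigr)f\log f\le\log s_n(f)\le
\bigl(n(n+1)+o(1)\bigr)f\log f
\]
as $f\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $n=2m$. Products of polygons with at least four sides are flag, so
Lemma~\ref{comb} applies at every step below.

(1) Start from the product of a $2k$-gon, $k\ge3$, and $m-1$ hexagons. Mark
one side $w_j$ of the $j$-th factor for $j=1,\dots,m$. These elements are
pairwise adjacent. Merge $w_1$ and $w_2$, merge the result with $w_3$, and
continue up to $w_m$. By Lemma~\ref{comb}(1) and (2), the two elements
merged at each step are adjacent. So the final polytope $P$ has a
symplectic small cover by Example~\ref{polygons} and
Proposition~\ref{merge}.

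At the start, the components of the graph of non-adjacent pairs are the
$m$ polygons. Lemma~\ref{comb}(3) shows that $G(P)$ is connected. The
number of facets is
\[
2k+6(m-1)+2(m-1)=2k+4n-8,
\]
which runs through the even integers starting from $4n-2$.

(2) Let $k\ge2$, and start from the product of two $4k$-gons and $m-2$
hexagons. Mark every fourth side of the first two factors, and call these
sides $x_1,\dots,x_k$ and $y_1,\dots,y_k$. Mark also one side of each
hexagon. Given a permutation $\tau$ of $\{1,\dots,k\}$, merge $x_j$ with
$y_{\tau(j)}$ for $j=1,\dots,k$. Each of these pairs is still adjacent
when its turn comes, by Lemma~\ref{comb}(1). Then merge the element
obtained from $x_1$ successively with the marked sides of the hexagons. As
in (1), the resulting polytope $P_\tau$ belongs to $\mathcal S_n$. It has
$f_k=10k+8(m-2)$ facets.

We bound the number of permutations giving a fixed combinatorial type. By
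Lemma~\ref{comb}(1), the sides of each $4k$-gon still span an induced
cycle in $K(P_\tau)$, and $x_j$ fails to be adjacent to $y_l$ exactly when
$l=\tau(j)$. So $\tau$ can be recovered from the abstract complex
$K(P_\tau)$ once we specify the vertex sets of the two cycles, and a
starting vertex and a direction in each. There are at most $3^{f_k}(8k)^2$
such choices. Therefore
\[
s_n(f_k)\ge\frac{k!}{3^{f_k}(8k)^2}.
\]
Taking the largest $k$ with $f_k\le f$ gives the lower bound. The upper
bound holds for all simple $n$-polytopes, since Goodman and Pollack
\cite{GP} showed that there are at most $f^{n(n+1)f}$ combinatorial types
of simplicial $n$-polytopes with $f$ vertices.
\end{proof}

\begin{example}
For $n=4$ and $f=14$, the polytope in Theorem~\ref{main}(1) is the double
truncation of the product of two hexagons at a square face. The small
cover over the product is $\Sigma_2\times\Sigma_2$, where $\Sigma_2$ has
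genus two, and $N$ is a Lagrangian torus for the product form. Step 1 in
the proof of Proposition~\ref{merge} makes this torus symplectic. The new
small cover is a symplectic sum of $\Sigma_2\times\Sigma_2$ and $T^4$
along it.
\end{example}

These manifolds cannot be reduced to products or to K\"ahler manifolds by
passing to finite covers.

\begin{corollary}
Let $n\ge4$ and $P\in\mathcal S_n$. Then $M(P)$ is aspherical. No connected
finite cover of it is homotopy equivalent to a compact K\"ahler manifold,
or to a product of two closed manifolds of positive dimension.
\end{corollary}

\begin{proof}
Asphericity follows from flagness. The Coxeter group $W(P)$ is infinite
and irreducible. It is not affine, since the only irreducible affine
right-angled Coxeter group has two generators. It is not virtually a
surface group, since its virtual cohomological dimension is $n$.

Paris \cite{Pa} proved that no subgroup of finite index in an infinite,
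non-affine, irreducible Coxeter group is a direct product of two
non-trivial groups. This excludes products, because both factors would be
closed aspherical manifolds and so would have non-trivial fundamental
groups. Py \cite[Theorem A]{Py} proved that if a Coxeter group is
commensurable with the fundamental group of a compact K\"ahler manifold,
then each of its infinite irreducible factors is affine or virtually a
surface group. This excludes K\"ahler manifolds.
\end{proof}

\section{Full subcomplexes}

A subcomplex $L$ of a simplicial complex $K$ is \emph{full} if it contains
every simplex of $K$ whose vertices lie in $L$. The aim of this section is
the following theorem.

\begin{theorem}\label{universal}
For every finite flag complex $L$ there are an even $n\ge4$ and a polytope
$P\in\mathcal S_n$ such that $L$ is isomorphic to a full subcomplex of
$K(P)$.
\end{theorem}

\begin{remark}
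The real moment-angle complex $\RZ_K$ of a complex $K$ on $V$ consists of
the points $t\in[-1,1]^V$ for which $\{v\mid |t_v|<1\}$ belongs to $K$. If
$L$ is full in $K$, then forgetting coordinates gives a map
$\RZ_K\to\RZ_L$, and setting those coordinates equal to $1$ gives a
section. Moreover $\RZ_{K(P)}$ is a finite cover of $M(P)$, see \cite{DJ}.
So the theorem implies that, for every flag complex $L$, the space $\RZ_L$
is a retract of a closed aspherical symplectic manifold. In particular,
the commutator subgroup of any finitely generated right-angled Coxeter
group is a retract of the fundamental group of such a manifold.
\end{remark}

We may assume that $L$ is non-empty. Let $\Gamma$ be the graph whose
vertices are those of $L$ and whose edges are the pairs not adjacent in
$L$. Adding two isolated vertices to $L$, which keeps the original complex
full, we may assume that $\Gamma$ is connected and has at least two edges.

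For each edge $e=\{s,t\}$ of $\Gamma$ we take a hexagon $Q_e$ and label
two opposite sides of it $(e,s)$ and $(e,t)$. Let $P_0=\prod_eQ_e$, and
let $H_0$ be the set of all labels. By Example~\ref{polygons}, $H_0$ is a
marking of $P_0$. By a \emph{block} we mean a non-empty subset of $H_0$
whose members have the same second entry. We write $E(B)$ for the set of
first entries of a block $B$.

\begin{lemma}\label{blocks}
For every partition $\mathcal B$ of $H_0$ into blocks, a sequence of
mergers leads from $(P_0,H_0)$ to a flag polytope $P$ with a marking
$\{v_B\mid B\in\mathcal B\}$ such that the following hold.
\begin{enumerate}
\item For $B\ne B'$, the elements $v_B$ and $v_{B'}$ are adjacent if and
only if $E(B)\cap E(B')=\emptyset$.
\item The component of $G(P)$ containing $v_B$ contains the sides of $Q_e$
for all $e\in E(B)$.
\item Every component of $G(P)$ contains the sides of some $Q_e$.
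\end{enumerate}
\end{lemma}

\begin{proof}
We use descending induction on the number of blocks. If all blocks are
singletons, we take $P=P_0$. Then (1) holds because two marked facets are
disjoint exactly when they come from the same hexagon, and (2) and (3)
hold because each $G(Q_e)$ is connected.

Otherwise, split a member of $\mathcal B$ into two blocks $B_1,B_2$, and
apply the induction hypothesis to the finer partition. The blocks
$B_1,B_2$ are disjoint and have the same second entry, so
$E(B_1)\cap E(B_2)=\emptyset$. Hence $v_{B_1}$ and $v_{B_2}$ are adjacent,
and Proposition~\ref{merge} allows us to merge them into an element
$v_{B_1\cup B_2}$. By Lemma~\ref{comb}(2), this element is adjacent to
another $v_B$ exactly when $E(B)$ is disjoint from both $E(B_1)$ and
$E(B_2)$. Together with Lemma~\ref{comb}(1), this proves (1). Statements
(2) and (3) follow from Lemma~\ref{comb}(3).
\end{proof}

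\begin{proof}[Proof of Theorem~\ref{universal}]
For a vertex $s$ of $L$, let $B_s$ be the set of all labels with second
entry $s$. It is non-empty, because $\Gamma$ has no isolated vertex. Apply
Lemma~\ref{blocks} to the partition $\{B_s\}$. The resulting polytope $P$
is flag and has a marking, so $M(P)$ is symplectic. Its dimension $n$ is
twice the number of edges of $\Gamma$.

If two edges of $\Gamma$ have a common end, then their hexagons lie in one
component of $G(P)$ by Lemma~\ref{blocks}(2). Since $\Gamma$ is connected,
all hexagons lie in one component, and $G(P)$ is connected by
Lemma~\ref{blocks}(3). Thus $P\in\mathcal S_n$.

Finally, for $s\ne t$, the sets $E(B_s)$ and $E(B_t)$ meet exactly when
$\{s,t\}$ is an edge of $\Gamma$. So Lemma~\ref{blocks}(1) shows that
$v_{B_s}$ and $v_{B_t}$ are adjacent in $K(P)$ exactly when $s$ and $t$
are adjacent in $L$. As both complexes are flag, the full subcomplex of
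$K(P)$ on the vertices $v_{B_s}$ is isomorphic to $L$.
\end{proof}

\end{document}
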